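# Quasifuchsian state surfaces beyond homogeneous states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer, Kalfagianni and Purcell proved that the surface of an adequate, homogeneous state of a prime link diagram has no accidental parabolics. We remove the hypothesis of primeness, and weaken homogeneity to a local condition that allows $A$– and $B$–resolutions to meet between bands of at least three half–twists. The constant three is sharp. It follows that prime, twist-reduced diagrams with at least two twist regions, each of at least three crossings, carry quasifuchsian state surfaces. We also determine the geometric type of a Murasugi sum of fibers and quasifuchsian surfaces, provided one summand is orientable.

## 1. Introduction

A recurring problem in knot theory is to recognize geometric features of a link complement from a diagram. Essential surfaces are a natural test case. By work of Thurston [16] and Bonahon [2], an essential surface in a hyperbolic link complement is a semi-fiber, accidental, or quasifuchsian, and these types exclude one another. For a surface built from a diagram, one would like the diagram to reveal the type.

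Several results of this kind are known. Fenley showed that minimal genus Seifert surfaces of hyperbolic knots are not accidental [3]. Ozawa and Tsutsumi showed that an accidental incompressible Seifert surface of a knot is totally knotted, so it cannot be a state surface [15]. For links, Adams treated checkerboard surfaces of alternating diagrams [1]. Futer, Kalfagianni and Purcell extended this to adequate, homogeneous states of prime diagrams [7], and Howie and Purcell extended it to checkerboard surfaces of alternating diagrams on higher genus surfaces [9]. In each of these results on links, the surface is assembled from alternating pieces.

Essentiality is understood in greater generality. Ozawa, extending a theorem of Gabai [8], proved that it is preserved by Murasugi sums [13]. Kindred has quantified this result and explored its limits [10, 11]. Ozawa and Rubinstein proved that sufficiently twisted checkerboard surfaces are essential, regardless of the signs of the twists [14].

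In this paper, we exclude accidental parabolics for a class of state surfaces that contains both the homogeneous surfaces and the twisted ones. In particular, their pieces need not be alternating.

### 1.1. Definitions and main results

Let $K\subset S^3$ be a link with exterior $M$. Spanning surfaces are connected, and may be non-orientable. We write $\widetilde S$ for the frontier of a regular neighborhood of $S$ in $M$.

**Definition 1.1.** A spanning surface $S$ is *essential* if $\widetilde S$ is incompressible and boundary–incompressible. An *accidental parabolic* is a non-trivial loop in $S$ that is freely homotopic in $M$ into $\partial M$, but is not freely homotopic in $S$ into $\partial S$. We call $S$ a *semi-fiber* if cutting $M$ along $S$ gives an $I$–bundle with horizontal boundary $\widetilde S$. For hyperbolic $K$, we call $S$ *quasifuchsian* if its limit set is a Jordan curve.

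A *state* $\sigma$ of a diagram $D(K)$ assigns an $A$– or $B$–resolution to each crossing. The *state surface* $S_\sigma$ consists of disjoint disks bounded by the resulting circles, together with a half–twisted band at each crossing. We allow each disk to lie on either side of the projection sphere. The *state graph* $G_\sigma$ has a vertex for each disk and an edge, labeled $A$ or $B$, for each band. Identifying edges with the same endpoints gives the *reduced graph* $G'_\sigma$.

The state is *adequate* if $G_\sigma$ has no loops. It is *homogeneous* if only one label occurs in each complementary region of the state circles. In that case, only one label occurs in each *block* of $G_\sigma$, that is, in each maximal connected subgraph without a cut vertex.

**Definition 1.2.** Let $G$ be a block, with valences measured in $G$. A *branch vertex* has valence at least three. A *chain* is a path between branch vertices whose interior vertices have valence two. A vertex is *mixed* if it meets edges of $G$ with both labels.

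We call $G$ *locally homogeneous* if every mixed vertex is a branch vertex, and every chain ending at a mixed vertex has at least three edges. A state is *locally homogeneous* if all blocks of its graph are.

Homogeneous states are locally homogeneous, since they have no mixed vertices. At the other extreme, if all chains of a block have at least three edges, each chain may be labeled independently.

We first state an application. A *twist region* is a maximal string of alternating bigons, or a crossing in no such bigon. A diagram is *twist-reduced* if, whenever a simple closed curve meets it exactly in two crossings, those crossings lie in one twist region.

**Theorem 1.3.** *Let $D(K)$ be a connected, prime, twist-reduced diagram with at least two twist regions, each containing at least three crossings. Let $\sigma$ be the state in which every bigon becomes a state circle. Then $S_\sigma$ is quasifuchsian.*

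Such links are hyperbolic by a theorem of Lazarovich, Moriah and Pinsky [12, Theorem A]. There is no restriction on the handedness of the twists.

Our main theorem is as follows.

**Theorem 1.4.** *Let $\sigma$ be an adequate, locally homogeneous state of a connected link diagram $D(K)$. Then $S_\sigma$ is essential and has no accidental parabolics. Moreover, the following are equivalent: $S_\sigma$ is a semi-fiber; $S_\sigma$ is a fiber; $G'_\sigma$ is a tree.*

*In particular, if $K$ is hyperbolic, then $S_\sigma$ is quasifuchsian exactly when $G'_\sigma$ is not a tree.*

The main theorem of [7] is the case of a prime diagram and a homogeneous state. For homogeneous states, essentiality is due to Ozawa [13], and the fibering criterion appears in [6, 4].

The constant in Definition 1.2 cannot be lowered, even if essentiality and hyperbolicity are assumed.

**Proposition 1.5.** *There is an adequate state of a diagram of a hyperbolic two-component link that satisfies Definition 1.2 with "three edges" replaced by "two edges," and whose state surface is essential and accidental.*

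Part of the argument makes no use of diagrams, and gives a result in the spirit of Gabai's theorems.

**Theorem 1.6.** *Let $S$ be a Murasugi sum of $S_1$ and $S_2$, at least one of which is orientable. Suppose each $S_i$ is a fiber, or a quasifuchsian spanning surface of a hyperbolic link. Then $S$ is essential and has no accidental parabolics. If $\partial S$ is hyperbolic, then $S$ is a fiber when both summands are fibers, and is quasifuchsian otherwise.*

### 1.2. Organization

Section 2 introduces *clean* surfaces and shows that they have no accidental parabolics. Section 3 gives a condition under which a Murasugi sum of clean surfaces is clean. Section 4 treats a single block, by translating paths in its surface into words. Section 5 assembles the proofs and constructs the example of Proposition 1.5.

## 2. Lines and sheets

Let $S$ be a spanning surface other than a disk, and let $H$ be $S^3$ cut along $S$. Equivalently, cut $M$ along $S$ and collapse each remaining annulus of $\partial M$ to its core. Thus $\partial H$ contains $K$, and $\partial H\smallsetminus K$ is the interior of $\widetilde S$.

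In the universal cover $\widehat H$, a *line* is a component of the preimage of $K$, and a *sheet* is a component of the preimage of $\partial H\smallsetminus K$. A line *borders* the sheets on its two sides. By the loop theorem, $S$ is essential if and only if the following hold.

- **(E1)** Every sheet is simply connected.
- **(E2)** The two sides of every line lie in different sheets.

Here (E1) expresses incompressibility. Condition (E2) says that no arc of $\widetilde S$ is homotopic to an arc crossing one of the collapsed annuli, which expresses boundary–incompressibility.

**Definition 2.1.** Let $S$ be essential. A component $K_0$ of $K$ is *clean* if the following holds: whenever a deck transformation $\tau\ne1$ preserves a line over $K_0$ and a sheet $R$, it preserves a line over $K_0$ that borders $R$. We call $S$ clean if every component of $K$ is clean.

**Lemma 2.2.** *A clean surface has no accidental parabolics. Conversely, fibers are clean, and so are essential, non-accidental spanning surfaces of hyperbolic links.*

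*Proof.* The lifts of $S$ cut the universal cover of $M$ into copies of $\widehat H$, arranged in a tree whose edges are the lifts. A non-trivial loop in $S$ that is homotopic into $\partial M$ gives an element $\tau\neq1$ preserving a lift $\widehat S$ and a component $\Pi$ of the preimage of $\partial M$.

The lifts of $S$ cut $\Pi$ into strips, which correspond to lines. By (E2), the two edges of a strip lie on different lifts. So $\Pi$ determines a bi-infinite geodesic in the tree, on which $\tau$ acts by a shift. This shift is trivial, because $\tau$ preserves the edge $\widehat S$. Thus $\tau$ preserves a copy of $\widehat H$, a line in that copy, and each of the lifts $\widehat S_1,\dots,\widehat S_m=\widehat S$ on the path from that copy to $\widehat S$.

If $S$ is clean, $\tau$ preserves a line bordering the sheet that faces $\widehat S_1$. It therefore preserves a boundary component of $\widehat S_1$, and hence a line in the next copy of $\widehat H$. By induction, $\tau$ preserves a boundary component of $\widehat S$. So the loop is homotopic in $S$ into $\partial S$.

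For a fiber, there are two sheets, and every line borders both. Finally, suppose $K$ is hyperbolic and $S$ is not accidental. An element $\tau\ne1$ preserving a line and a sheet $R$ must be peripheral in $S$, so it preserves a line bordering $R$. The two lines cover the same component of $K$, because a parabolic has only one fixed point. ∎

**Remark 2.3.** It is stated in [7] that the result for links requires a prime diagram. The proof there analyzes essential annuli running from $\partial M$ to $\widetilde S$, and these do occur for composite diagrams. An example is the boundary connected sum of an annulus with two full twists and another surface. However, the annulus in that example ends on a boundary–parallel curve of $S$. Definition 2.1 is designed to allow this.

## 3. Murasugi sums

Suppose a sphere bounding balls $B_1,B_2$ meets $S$ in a disk $U$. Then $S$ is the *Murasugi sum* of the surfaces $S_i=S\cap B_i$. We use two known results.

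**Theorem 3.1.** *(a) (Ozawa [13, Lemma 3.4]) If $S_1$ and $S_2$ are essential, then so is $S$.*

*(b) (Gabai [8]) The surface $S$ is a fiber if and only if both $S_1$ and $S_2$ are fibers.*

If one summand is a disk, $S$ is isotopic to the other. For the rest of this section, assume that both summands are essential and neither is a disk.

We regard $U$ as a $2n$–gon with sides alternately of type $1$ and type $2$. A side of type $i$ is a properly embedded arc in $S_i$, and lies in $\partial S_{3-i}$. We may assume the sum is *reduced*: no side of type $i$ cuts off from $S_i$ a disk not containing $U$. Indeed, such a disk can occur only when $n\geq2$, and shrinking it away merges three sides into one.

### 3.1. Walls and chambers

Let $V$ be the disk complementary to $U$ in the sphere. It cuts $H$ into pieces $H_1,H_2$. Collapsing the ball $B_{3-i}$ identifies $H_i$ with $S^3$ cut along $S_i$. Under this identification, $V$ becomes the copy of $U$ in $\widetilde S_i$ that faces away from $B_i$.

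Thus $\widehat H$ is a tree of *chambers*, which are copies of $\widehat H_1$ and $\widehat H_2$, glued along *walls*, which are the lifts of $V$. No non-trivial deck transformation preserves a wall. Lines of $\widehat H$ meet walls only at corners, so each open side of a wall lies in a sheet.

A chamber $C\cong\widehat H_i$ also has its own lines and sheets, coming from $S_i$, which we call *local*. Each wall $W$ of $C$ lies in a local sheet $P$. Its sides are of two kinds.

- A side $a$ of type $i$ is *inner* for $C$. By (E1), it separates $P$. Write $P_a$ for the part not containing $W$. Different inner sides of $W$ give disjoint sets $P_a$.
- A side of the other type is *outer* for $C$. It lies on a local line. The local sheet on the far side of that line lies *across* this side, and by (E2) it is not $P$.

Every side is inner for exactly one of the two chambers containing it.

**Definition 3.2.** The pair $(S_i,U)$ is *obstructed* if, in $\widehat H_i$, some local sheet $P$ lies across two outer sides of a wall $W'$, and these two sides are separated in $P$ by a wall $W\subset P$.

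If $S_i$ is orientable, the pair is unobstructed. For in that case all walls lie over the same side of $S_i$, while a sheet across a side of a wall lies over the opposite side.

Paths in sheets will be taken transverse to the sides of walls.

**Lemma 3.3.** *Suppose a path in a sheet of $\widehat H$ leaves a wall $W$ through a side $e$, enters the chamber $C$, and first returns to $W$ at a side $e'$. Then either $e=e'$, or both sides are outer for $C$.*

*Proof.* We induct on the number of wall crossings. Whenever the path leaves $C$ through another wall, it must return through that wall. By induction, it either returns through the same side, or uses two sides that are inner for $C$. In the first case, replace this excursion by an arc running beside that side. In the second, replace it by an arc across the wall.

The new path lies in one local sheet of $C$, and its interior misses $W$. If $e$ is inner, this sheet is the one containing $W$, and the path starts in $P_e$. It can then return to $W$ only at $e$. The same argument applies if $e'$ is inner. ∎

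The replacements above apply to any path in a sheet that begins and ends in $C$. We call the result the *shadow* of the path. It lies in a single local sheet, and its points outside the walls lie in the original sheet.

Lemma 3.3 also shows that all sides of $W$ lying in a given sheet $R$ have the same type, since a path in $R$ between two of them is a concatenation of excursions. If $R$ meets $W$, we say that $W$ *points into* the chamber for which these sides are inner. This device is modeled on the arrows in Ozawa's proof of Theorem 3.1(a).

### 3.2. Sums of clean surfaces

**Theorem 3.4.** *Suppose the sum is reduced and $(S_1,U)$ is unobstructed. Then:*

1. *Every component of $K$ that meets $U$ is clean.*
2. *A component of $\partial S_i$ that misses $U$ and is clean for $S_i$ is clean for $S$.*

*In particular, if $S_1$ and $S_2$ are clean, then so is $S$.*

*Proof.* Let $\tau\ne1$ preserve a line $\ell$ and a sheet $R$.

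(1) Suppose $\ell$ meets walls. We first show that consecutive walls along $\ell$ are distinct. Otherwise, an arc $k\subset\ell$ in one chamber joins two corners of the same wall. Let $a,a'$ be the inner sides at these corners. Then $k$ borders both $P_a$ and $P_{a'}$, so $a=a'$. Now $a\cup k$ projects to a null-homotopic simple closed curve in $S_i$. The disk it bounds contradicts reducedness.

So the walls $W_j$ $(j\in\mathbb Z)$ met by $\ell$ form a geodesic in the tree, along which $\tau$ translates. Since $R$ is connected and $\tau$–invariant, it meets every $W_j$. We will show that $\ell$ borders $R$. Suppose not. Then neither side of $W_j$ at the corner $\ell\cap W_j$ lies in $R$.

Let $W,W'$ be consecutive walls, in either order, with chamber $C$ between them. Assume that $W$ points into $C$. Let $P$ be the local sheet containing $W$, and let $a$ be the inner side of $W$ at $\ell$. Let $b'$ be the outer side of $W'$ at $\ell$. The arcs $\ell\cap C$ and $b'$ are adjacent on one local line, and both border $P_a$.

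Choose a path in $R$ from $W$ to $W'$ whose interior misses both walls. It leaves $W$ through an inner side $e\ne a$, and ends on a side $e'$ of $W'$. Its shadow lies in $P_e$. There are two possibilities.

- If $W'$ points into $C$, then $e'$ is inner, so $W'\subset P_e$. But a wall in $P$ with side $b'$ must lie in $P_a$. This is impossible.
- If $W'$ points away from $C$, then $P$ lies across $e'$. By (E2), $W'$ is not in $P$, so $P$ also lies across $b'$. Since $e'$ borders $P_e$ and $b'$ borders $P_a$, the wall $W$ separates them. This is an obstruction in $C$.

Thus no chamber along $\ell$ has both of these walls pointing into it. Modulo $\tau$, there are equally many walls and chambers along $\ell$, so each chamber has exactly one. Hence every chamber along $\ell$ contains an obstruction. Every second chamber is a copy of $\widehat H_1$, which contradicts the hypothesis.

(2) Now $\ell$ is a local line in a chamber $C$, and $\tau C=C$. The sheet $R$ meets $C$, since otherwise $\tau$ would preserve the wall of $C$ beyond which $R$ lies. Choose $p\in R\cap C$ outside the walls, and a path in $R$ from $p$ to $\tau p$. Its shadow lies in a local sheet $P$, so $\tau P=P$.

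By hypothesis, $\tau$ preserves a local line $\lambda$ that borders $P$ and covers the same component as $\ell$. This line misses the walls, so it is a line of $\widehat H$. Remove the walls from $P$, and let $Q$ be the component bordering $\lambda$. Then $\tau Q=Q$.

If the shadow missed $Q$, the union of its $\tau$–translates would lie in one component of $P\smallsetminus Q$. Then $\tau$ would preserve the unique wall of that component adjacent to $Q$, which is impossible. So the shadow meets $Q$. Hence $Q\subset R$, and $\lambda$ borders $R$. ∎

## 4. The case of blocks

In this section, $G$ is a locally homogeneous plane block with at least two edges and no loops. Let $S_G$ be the surface with a flat disk at each vertex and a half–twisted band along each edge.

Because $G$ has no cut vertex, every face is bounded by an embedded cycle, and the faces around a vertex are distinct. Unless $G$ is a cycle, every chain has distinct ends, and every cycle contains at least two chains. All edges in a chain have the same label.

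### 4.1. Paths and words

The exterior $H$ of $S_G$ deformation retracts to a graph $\Theta$. This graph has one vertex above the projection sphere, one below, and an edge through each face of $G$. A path in $\Theta$ is recorded by its starting vertex and a word in the faces. It is tightened by deleting pairs of equal adjacent letters. Let $T$ be the universal cover of $\Theta$.

The surface $\widetilde S_G$ retracts to a double cover $\widetilde G$ of $G$, whose vertices are the top and bottom sides of the vertex disks. An edge of $\widetilde G$ runs along one side of a band, between a top and a bottom. It passes through the projection sphere once, in an adjacent face, which we call its *letter*. Up to an immaterial mirror convention, the rule is:

> **(L)** An $A$–edge traversed from the top has as its letter the face on its right. Changing either the label or the starting side interchanges right and left.

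Thus each sheet has a *spine* covering a component of $\widetilde G$, and this spine maps to $T$. An edge of a spine is determined by its images in $G$ and in $T$. Paths in $\widetilde G$ and in spines will always be non-backtracking.

**Lemma 4.1.** *Two consecutive edges of a path have the same letter $k$ exactly when they form a corner of the face $k$ and have different labels. If this happens at a vertex $y$, the edges just before and after the pair belong to no such pair. Their letters are the two faces adjacent to $k$ around $y$, which are distinct.*

*Proof.* Consecutive edges on $\partial k$ form a corner of $k$, and have $k$ on the same hand. They start on opposite sides of the surface, so (L) gives the first claim. The vertex $y$ is then mixed. So it is a branch vertex, and the two edges lie in chains of length at least three. The next edge along each chain has both endpoints of valence two, and its letter is the other face of that chain. ∎

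We call such a pair a *cancellation* at $y$, and say that the other edges *survive*. By the lemma, the surviving edges spell the reduced word of the path. We write $|\beta|$ for the number of surviving edges of a path $\beta$.

**Lemma 4.2.** *Let $\beta$ be a non-trivial path in $\widetilde G$ with both ends over a vertex $u$. Then $|\beta|\ge2$. If equality holds, and either $u$ is a branch vertex or $G$ is a cycle, then $\beta$ has exactly two edges.*

*Proof.* If $G$ is a cycle, there are no cancellations and the claims are clear. Otherwise, the image of $\beta$ in $G$ contains a cycle, hence two chains. Each chain has an edge with no mixed endpoint, and such an edge survives. So $|\beta|\geq 2$.

If $u$ is a branch vertex, $\beta$ is a concatenation of whole chains. Its first cancellation, if there is one, is preceded by at least two surviving edges and followed by another. ∎

**Proposition 4.3.**

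1. *The surface $S_G$ is essential.*
2. *If $U$ lies in a vertex disk, then $(S_G,U)$ is unobstructed, whichever side is used for the sum.*
3. *The surface $S_G$ is a fiber if and only if $G$ has two vertices.*

*Proof.* Passing around $K$ at a corner of a face $f$, from one side of a vertex disk to the other, traverses the edge $f$ of $\Theta$. So a failure of (E1) or (E2) gives a path as in Lemma 4.2 with $|\beta|=0$ or $1$. This proves (1).

For (2), let $U$ lie in the disk of $u$, and say the walls lie over its top side. In an obstruction, the two outer sides of $W'$ lie at corners of faces $f,f'$ at $u$. Across them are lifts of the bottom of $u$. These are joined by a path $\beta$ in the spine of $P$, whose word is equivalent to $ff'$. So $|\beta|\le2$.

Since $W$ separates the two sides, $\beta$ passes through a lift of the top of $u$. Split it there, as $\beta_1\beta_2$. Each $|\beta_i|$ is odd, hence at least $3$ by Lemma 4.2. Joining the two paths creates at most one new cancellation, so $|\beta|\geq4$. This is a contradiction.

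For (3), a block with two vertices has only one label, and its surface is the fiber of a $(2,q)$ torus link. Conversely, suppose $S_G$ is a fiber. Then its top side induces an isomorphism $\pi_1(G,u)\to\pi_1(\Theta)$, where we take $u$ to be a branch vertex if there is one. Two-letter words generate $\pi_1(\Theta)$. By Lemma 4.2, two-edge loops generate $\pi_1(G,u)$. So the reduced graph of $G$ is a tree. As it has no cut vertex, it is a single edge. ∎

### 4.2. Zigzags

A line $\ell$ follows a periodic path in $G$ that turns alternately left and right, which we call its *zigzag*. Write its edges as $e_i$ $(i\in\mathbb Z)$. Let $x_i$ be the vertex between $e_i$ and $e_{i+1}$, and let $\varphi_i$ be the face containing that corner. Thus $e_i$ separates $\varphi_{i-1}$ from $\varphi_i$. Call the index $i$ *pure* if $e_i$ and $e_{i+1}$ have the same label.

At corner $i$, the spine vertices on the two sides of $\ell$ map to the ends of an edge $\varepsilon_i$ of $T$, with letter $\varphi_i$. The two spine edges over $e_i$ that run beside $\ell$ therefore map to $\varepsilon_{i-1}$ and $\varepsilon_i$. Consequently:

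> **(Z)** A spine edge that maps to $\varepsilon_i$ in $T$, and to $e_i$ or $e_{i+1}$ in $G$, lies in a sheet bordered by $\ell$.

By (L), a path beside $\ell$ crosses $\varepsilon_i$ once at a pure corner, and either twice or not at all at any other corner. By Lemma 4.1, the edges $\varepsilon_i$ with $i$ pure form a geodesic in $T$.

Call a chain $b$, lying between faces $f$ and $g$, *simple* if $\partial f\cap\partial g=b$.

**Lemma 4.4.** *If $G$ is not a cycle, every zigzag traverses a simple chain.*

*Proof.* Suppose not. Given a traversal of a chain $b$ with faces $f,g$, choose a point $y\in(\partial f\cap\partial g)\smallsetminus b$. Draw a simple closed curve through $f$ and $g$ that meets $G$ only at $y$ and at the midpoint of an edge of $b$. Let $\Omega$ be the closed disk bounded by this curve that the zigzag enters. Make all choices so that the interior of $\Omega$ contains as few vertices as possible.

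The zigzag leaves $b$ at a vertex $x$ interior to $\Omega$. Say it turns along $f$ into the chain $b'$, whose other face is $h$. Since $h\ne f,g$, we have $h\subset\Omega$. Choose $y'\in(\partial f\cap\partial h)\smallsetminus b'$.

The arc $\partial f\cap\Omega$ runs along $b$ to $x$, then along $b'$, and on to $y$. The point $y'$ lies on it, beyond $b'$. So the curve for $b'$ and $y'$ can be drawn in $\Omega$, where it bounds a disk meeting $\partial f$ in the subarc from $b'$ to $y'$. The zigzag enters this disk, and the disk misses $x$. This contradicts minimality. ∎

### 4.3. Blocks are clean

**Proposition 4.5.** *The surface $S_G$ is clean.*

*Proof.* If $G$ is a cycle, $S_G$ is an annulus or Möbius band. Every sheet is then a strip, whose two lines cover all of $K$ and are preserved by its stabilizer. So $S_G$ is clean.

Assume that $G$ is not a cycle, and let $\tau\ne1$ preserve a line $\ell$ and a sheet $R$. We suppose that $\ell$ does not border $R$, and seek a contradiction.

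Let $\gamma$ be the axis of $\tau$ in the spine of $R$. Its surviving edges map onto the axis of $\tau$ in $T$, which is the geodesic determined by $\ell$. So there is one surviving edge $d_i$ for each pure index $i$, with letter $\varphi_i$. We use the same name for its image in $G$, directed along $\gamma$. By (Z),
$$d_i\notin\{e_i,e_{i+1}\}\quad\text{for every pure } i. \tag{4.1}$$
Rule (L) gives the following.

> **(D)** The edge $d_i$ runs around $\varphi_i$ in the same direction as $e_i$ and $e_{i+1}$ if and only if it has the same label as they do.

Two successive surviving edges either meet at a vertex of $\gamma$, or are separated by one cancellation at a vertex. We call this vertex their *junction*. It lies on both of their chains, and on the boundaries of both of their letters.

Let $b$ be any simple chain traversed by the zigzag. Number its edges $e_1,\dots,e_L$, so that its ends are $x_0$ and $x_L$. Put $f=\varphi_L$, $g=\varphi_{L-1}$ and $h=\varphi_{L+1}$; these faces are distinct. The pure indices in $[0,L]$ form an interval $[s,t]$, where $s\in\{0,1\}$, $t\in\{L-1,L\}$ and $s<t$. We record three facts.

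- The letters $\varphi_s,\dots,\varphi_t$ alternate between $f$ and $g$. If $t=L$, the next surviving letter is $h$. If $t=L-1$, the next chain has length at least three, so $\varphi_t=g$ is followed by $h,f$.
- For $s\le j<t$, the junction $y_j$ of $d_j$ and $d_{j+1}$ lies on $\partial f\cap\partial g=b$.
- If $s\leq j\leq t$ and $d_j$ lies in $b$, then it is directed toward $x_L$, by (D).

Reversing both $\ell$ and $\gamma$ preserves this setup and interchanges the ends of $b$.

**Step 1: Some end of $b$ is mixed.**

Suppose not. Then $t=L$, and there are no cancellations at $x_0$ or $x_L$. If $d_L$ lies in $b$, its terminal junction lies on $\partial h$ and so equals $x_L$. Thus $d_L=e_L$. Otherwise, $d_L$ starts at an end of $b$ and has the label of $b$. By (D), it starts at $x_L$, so $d_L=e_{L+1}$. Both conclusions contradict (4.1).

It follows that every chain joining $x_0$ to $x_L$, including $b$, has length at least three. We will also use the following observation twice.

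> **(∗)** The path $\gamma$ cannot leave a chain that has the label of $b$ by a cancellation $gg$ followed by the letter $f$.

Indeed, the next chain would lie between $g$ and $f$, so it would be $b$. But it would have the opposite label.

**Step 2: If $y_j$ is an end of $b$, there is a cancellation at $y_j$.**

By symmetry, suppose $y_j=x_L$ with no cancellation. Then $d_{j+1}$ is the first edge of the chain $c\ne b$ that leaves $x_L$ along $\partial\varphi_{j+1}$. By (D), $c$ has the label of $b$.

If $j+1<t$, then $c$ reaches $y_{j+1}\in b$ within two edges. So $c$ joins $x_L$ to $x_0$ and is too short. If $j+1=t=L$, then $d_L=e_{L+1}$, contradicting (4.1).

If $j+1=t=L-1$, then $x_L$ is mixed and $c$ has length at least three. The next surviving letters are $g,h,f$. The first two edges of $c$ survive, and the third has letter $g$. So the third edge cancels and is followed by $f$, contradicting (∗).

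**Step 3: None of $d_s,\dots,d_t$ lies in $b$.**

Suppose $d_j=e_m$. By (4.1) and symmetry, we may assume $m\ge j+2$. The path $\gamma$ continues along $b$, and only the last edge $e_L$ could cancel. Put $i=j+L-m$, so that $i\le L-2<t$. The letter of $e_L$ on $\gamma$ is $\varphi_i$.

If $e_L$ canceled, the next surviving edge would be $d_i$, which has the same letter. This contradicts Lemma 4.1. So $d_i=e_L$, and $y_i=x_L$ is a junction without cancellation. This contradicts Step 2.

*Consequences.* By Steps 2 and 3, each $y_j$ is an end of $b$ and carries a cancellation. Around this vertex, $f$ and $g$ are adjacent across $b$, and by Lemma 4.1 they are separated by a single face in the other direction. So $y_j$ is trivalent, and its two chains other than $b$ have opposite labels. If $y_j=x_L$, the outgoing chain has the label of $b$, by (D).

For $s<j<t$, the edge $d_j$ is therefore the middle edge of a chain of length three joining the ends of $b$. In particular, the junctions $y_j$ alternate between these ends.

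**Step 4: Suppose $t=L-1$ and $y_j=x_L$. Then $\varphi_{j+1}=g$, and $\partial g=b\cup c$, where $c$ has length three and the label of $b$.**

The chain containing $e_{L+1}$ has the label opposite to $b$. So $\gamma$ leaves along the third chain $c$ at $x_L$, which lies between $g$ and $h$. Hence $\varphi_{j+1}=g$. The edges of $c$ have letters $h,g,h,g,\dots$, and the first is canceled. In the reduced word, $\varphi_{j+1}$ is followed either by $f$ or by $h,f$.

If $c$ had at least four edges, its third edge would survive. Its fourth would then have to cancel and be followed by $f$, contradicting (∗). So $c$ has length three. Whether or not its last edge survives, the first surviving letter after $c$ is $f$. Thus the far end of $c$ lies on $\partial f\cap\partial g=b$, and must be $x_0$.

**Step 5: The graph $G$ consists of $b$ and two other chains from $x_0$ to $x_L$, which have length three and opposite labels.**

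If $t-s=1$, then $L=3$, $s=1$ and $t=2$. By symmetry, $y_1=x_L$. By Step 4, all edges of $\partial g$ have the same label. But $\varphi_0=g$ and the index $0$ is not pure, so this case does not occur.

If $t-s=2$, then $(s,t)\neq(0,L)$, because $L\ge3$. By symmetry, $t=L-1$. One of the two junctions is $x_L$, and by Step 4 it is $y_{t-1}$. The required chains are $c$ and the chain containing $d_{t-1}$.

If $t-s\ge3$, the required chains are those containing $d_{s+1}$ and $d_{s+2}$.

In the last two cases, both ends of $b$ are junctions, hence trivalent. So the three chains make up all of $G$.

**Conclusion.** Name the chains $b,c,c'$, where $b$ and $c$ have the same label. All three are simple. The zigzag must traverse $c'$. Otherwise, it would turn along the face between $b$ and $c$ at both ends of $c$, which is impossible because $c$ has odd length.

We may therefore apply Steps 1–5 to $c'$ in place of $b$. They show that $b$ and $c$ have opposite labels, a contradiction. ∎

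## 5. Completing the proofs

The decomposition of a state surface into blocks is due to Ozawa [13]. We need it one block at a time.

**Lemma 5.1.** *Let $\sigma$ be an adequate state of a connected diagram with at least one crossing. Then, for some block $G$, the surface $S_\sigma$ is a Murasugi sum of $S_G$ and the state surface formed by the remaining blocks, along a vertex disk of $S_G$.*

*Proof.* Draw the state circles, with a segment for each crossing. Consider disks $\Lambda$ in the projection sphere that contain a segment, and whose boundary meets this picture only in an arc $\alpha=u\cap\Lambda$ of one state circle $u$. Such disks exist: take nearly all of one side of a suitable state circle. Choose $\Lambda$ with the fewest segments, and let $G$ be the subgraph they span. It meets the rest of $G_\sigma$ only at $u$.

Suppose $G$ had a cut vertex $w$. By planarity, the pieces into which $w$ cuts $G$ attach to the circle $w$ on different sides or without interleaving. One of them would then lie in a disk of the same kind with fewer segments. So $G$ is a block. In particular, its circles other than $u$ are innermost, and their disks can be laid flat.

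Let the disk of $u$ leave the projection sphere vertically along $\alpha$. A thin ball $\Lambda\times[-\epsilon,\epsilon]$ then meets $S_\sigma$ in a copy of $S_G$. Its boundary meets $S_\sigma$ in a vertical rectangle along $\alpha$, which serves as the vertex disk of $u$. ∎

The next fact holds for all spanning surfaces; compare [6].

**Lemma 5.2.** *A spanning surface $S\subset S^3$ that is a semi-fiber is a fiber.*

*Proof.* The zero section $F$ of the $I$–bundle spans $K$, and $S\cup F$ is a closed surface embedded in $S^3$. So $F$ is orientable, and the bundle is a product. ∎

*Proof of Theorem 1.4.* We show by induction on the number of blocks that $S_\sigma$ is either a disk, or essential and clean. With no crossings, it is a disk. Otherwise, decompose it by Lemma 5.1. If $G$ is a single edge, $S_G$ is a disk. If not, $S_G$ is essential and clean, by Propositions 4.3 and 4.5.

If either summand is a disk, $S_\sigma$ is isotopic to the other. Otherwise, reduce the sum, which keeps $U$ inside a vertex disk of $S_G$. By Proposition 4.3, $(S_G,U)$ is unobstructed. Theorems 3.1(a) and 3.4 complete the induction. By Lemma 2.2, $S_\sigma$ has no accidental parabolics.

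By Theorem 3.1(b) and Proposition 4.3(3), $S_\sigma$ is a fiber exactly when every block has two vertices. This is equivalent to $G'_\sigma$ being a tree. Lemma 5.2 handles semi-fibers, and the final assertion follows from the trichotomy of Thurston and Bonahon. ∎

*Proof of Theorem 1.3.* Each twist region gives a path in $G_\sigma$ with at least three edges, a single label, and interior vertices of valence two. So all cycles of $G_\sigma$, and all chains of its blocks, have length at least three. In particular, $\sigma$ is adequate and $G'_\sigma=G_\sigma$.

Suppose two edges of a block meet at a vertex of valence two in that block. They border the same two faces of the block, and each remaining piece of the diagram attaches to the block along a single state circle. So some simple closed curve meets $D(K)$ in just these two crossings. As $D(K)$ is twist-reduced, they lie in one twist region and have the same label. Hence $\sigma$ is locally homogeneous.

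By [12, Theorem A], $K$ is hyperbolic. So $S_\sigma$ is not a disk, and $G'_\sigma=G_\sigma$ is not a tree. Now apply Theorem 1.4. ∎

*Proof of Theorem 1.6.* We may assume that neither summand is a disk and that the sum is reduced. Both summands are clean by Lemma 2.2, and an orientable summand is unobstructed. By Theorems 3.1(a) and 3.4, $S$ is essential and clean, so it has no accidental parabolics. Its type is then determined by Theorem 3.1(b), Lemma 5.2 and the trichotomy. ∎

*Proof of Proposition 1.5.* Let $S_1$ be the pretzel surface $P(4,-2,4)$, which is a pair of pants. Its graph consists of three chains $c_1,c_2,c_3$, of lengths $4,2,4$ and labels $A,B,A$. Let $g$ be the face between $c_1$ and $c_2$, let $h$ be the face between $c_2$ and $c_3$, and let $f$ be the third face.

By (L), the three chains, traversed in parallel from the top of their common initial vertex, read $gfgf$, $gh$ and $fhfh$. So the boundary components $K_g$ and $K_h$ that surround $g$ and $h$ are represented by
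$$\xi=gfgfhg,\qquad \eta=fhfg.$$
The reduced word of $\xi\eta$ begins with $g$, while that of $\eta\xi$ begins with $f$. Thus $\xi$ and $\eta$ do not commute, and they freely generate a subgroup of the free group $\pi_1(\Theta)$. The other side of $S_1$ gives the same words with $g$ and $h$ interchanged. So (E1) holds, and (E2) holds by orientability. Hence $S_1$ is essential. Moreover,
$$\xi=(gf)\,\eta^{-1}(gf)^{-1},$$
so $K_g$ and $K_h$, suitably oriented, are freely homotopic in the exterior $H_1$ of $S_1$.

Form $S$ by plumbing a Hopf band to $S_1$ across the disk of an interior vertex of $c_3$. In the diagram, this places a new state circle inside the old one, attached by two crossings with the same label that alternate with the two old crossings. The resulting state is adequate, and its only mixed vertices are the two branch vertices, where the chains have lengths $4,2,4$. By Theorem 3.1(a), $S$ is essential.

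The curve $K_g$ is still a component of $K=\partial S$. Push $K_h$ into the interior of $S_1$, and take its copy on the side that does not contain the wall. This copy lies in $\widetilde S$, and is homotopic to $K_g$ in $H_1\subset H$. On $S$, it crosses the core of the Hopf band once, so it is not peripheral. It is therefore an accidental parabolic.

It remains to show that $K$ is hyperbolic. Up to reflection, it is the Montesinos link with tangles $1/4$, $-1/2$ and $2/q$, where $q=7$ or $9$ according to the sign of the Hopf band. It has two components: an unknot and a two-bridge knot of determinant $q$. Its double branched cover is Seifert fibered over the hyperbolic orbifold $S^2(2,4,q)$; in particular, $K$ is prime.

By the theorem of Bonahon and Siebenmann, as proved in [5, Theorem 1.5], a non-hyperbolic prime arborescent link is of one of three kinds:

1. the boundary of an unknotted band;
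2. a link with two isotopic components, each bounding a twice-punctured disk;
3. up to reflection, a pretzel link $P(p_1,p_2,p_3,-1)$ with $p_i\ge2$ and $\sum 1/p_i\ge1$.

The double branched cover excludes the first and third kinds, whose covers have virtually solvable fundamental groups. The knot types of the components exclude the second. Hence $K$ is hyperbolic. ∎
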